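\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact size limit for desynchronized wave patterns in coupled logistic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest ring of diffusively coupled logistic maps that synchronizes from every initial condition. For map parameter $3<\mu\le4$, coupling $0<\epsilon\le1/5$ and any size $L\ne3$, we prove that all orbits synchronize if and only if $(\mu-2)[1-4\epsilon\sin^2(\pi/L)]\le1$. When this condition fails, a standing wave of period two exists. The proof rests on a sharp contraction inequality for a discrete Fisher information on the ring. The criterion extends to diffusive couplings of arbitrary range in any dimension, and we show that it can fail for three sites.
\end{abstract}

\maketitle

\section{Introduction}

Coupled map lattices are standard models for the competition between local chaos and spatial diffusion~\cite{kaneko}. Their synchronized chaotic state is linearly stable only up to a critical size $L_c$, fixed by the Lyapunov exponent of the isolated map~\cite{bohr,heagy}. This criterion does not control states far from synchrony. Palaniyandi, Muruganandam and Lakshmanan~\cite{pml} found numerically that a logistic lattice with $L_c=11$ has stable standing waves already at $L=6$, with nodes close to unstable periodic orbits of the isolated map. Such orbits are also known to govern the first local loss of transverse stability~\cite{ashwin}.

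The rigorous results we know of for arbitrary initial conditions in logistic lattices are sufficient conditions. Jost and Joy~\cite{jost} used the Dirichlet energy as a Lyapunov function on general graphs. Their condition is $\sigma\sup|f'|<1$, where $f$ is the local map and $\sigma$ is the largest modulus of a transverse eigenvalue of the coupling. Lin and coworkers~\cite{lin} proved synchronization of rings with at most five sites in suitable parameter windows, including stronger couplings than those treated here. Exact transition points have been obtained for pairs of piecewise linear maps~\cite{zhang}.

Here we give a necessary and sufficient condition for logistic rings. It defines a size $L_*$ up to which no desynchronized state of any kind survives, and beyond which standing waves always exist. For the lattice of Ref.~\cite{pml}, $L_*=4$.

\section{Size limit for global synchronization in coupled logistic lattices}

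The lattice has $L\ge2$ sites with periodic boundary conditions and evolves by
\begin{align}
x_{n+1}=Af(x_n),\qquad A=1+\epsilon\Delta,\qquad
(\Delta s)_j=s_{j-1}-2s_j+s_{j+1},\label{cml}
\end{align}
where $f(x)=\mu x(1-x)$ acts on each component of $x_n\in[0,1]^L$. An orbit \emph{synchronizes} if $\max_{i,j}|x_n^i-x_n^j|\to0$. A \emph{standing wave} is an orbit of minimal period two with $x_{n+1}^j=x_n^{1-j}$, so it is never spatially uniform. We write
\begin{align}
\alpha=\mu-2,\qquad \Lambda_k=4\sin^2(\pi k/L),\qquad
\Lambda=\Lambda_1,\qquad \sigma=1-\epsilon\Lambda .
\end{align}
Thus $-\alpha$ is the multiplier of $f$ at its fixed point $1-1/\mu$, and $\sigma$ is the damping factor of the longest wave.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $3<\mu\le4$ and $0<\epsilon\le1/5$.}

\emph{(a) If $\alpha\sigma\le1$ and $L\ne3$, every orbit synchronizes. The differences between sites are $O((\alpha\sigma)^n)$.}

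\emph{(b) If $\alpha\sigma>1$, the lattice has a standing wave.}
\medskip

The condition $\alpha\sigma\le1$ is equivalent to $L\le L_*$, where
\begin{align}
L_*=\left\lfloor\pi\Big/\arcsin\sqrt{\frac{1-1/(\mu-2)}{4\epsilon}}\right\rfloor ,\label{lstar}
\end{align}
and $L_*=1$ if the radicand exceeds one. This is the formula for $L_c$~\cite{bohr,pml} with the Lyapunov exponent $\lambda^0$ of the chaotic attractor replaced by the exponent $\ln(\mu-2)$ of the fixed point. Section~\ref{ext} shows that the three-site ring also synchronizes whenever $L_*\ge4$.

For example, take $\mu=3.5732$ and $\epsilon=0.2$ as in Ref.~\cite{pml}. Then $\alpha\sigma\approx0.944$ for $L=4$ and $\alpha\sigma\approx1.138$ for $L=5$. All orbits therefore synchronize for $L\le4$, and a standing wave exists for every $L\ge5$. The condition of Ref.~\cite{jost} covers only $L=2$ here, even if the supremum is restricted to the absorbing interval, where it equals $\mu\alpha/2$.

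For the proofs we put $y=\mu(x-1/2)\in[-\mu/2,\mu/2]$. The lattice becomes
\begin{align}
y_{n+1}=AF(y_n),\qquad F(y)=c-y^2,\qquad c=\mu\alpha/4 .
\end{align}
The fixed points of $F$ are $-\mu/2$ and $\alpha/2$, and $F(y)>y$ between them.

\section{Absence of desynchronized states up to the size limit}\label{sync}

Since $c\le2$, the interval $I=[c-c^2,c]$ is invariant under $F$, and $I^L$ is invariant under the lattice map. For $\mu=4$ this is the whole phase space. For $\mu<4$ all components are at most $c<\mu/2$ after one step. Unless the orbit then sits at $x=0$, the coupling soon makes all components exceed $-\mu/2$. The smallest component obeys
\[
\min y_{n+1}\ge\min\{F(\min y_n),\,c-c^2\}.
\]
As $c-c^2<\alpha/2$, it enters $I$ after finitely many steps. We may therefore work in $I^L$.

Following Ref.~\cite{jost}, we estimate the local map and the coupling separately, but we measure differences by a Hellinger distance. Let $R=\alpha\sqrt\mu/2\ge c$ and
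\begin{align}
H(y,z)^2=\big(\sqrt{R+y}-\sqrt{R+z}\big)^2+\big(\sqrt{R-y}-\sqrt{R-z}\big)^2 .
\end{align}
With $D(a)=\sum_j(a_{j+1}-a_j)^2$, our Lyapunov function is
\begin{align}
E(y)=\sum_jH(y^j,y^{j+1})^2=D\big(\sqrt{R+y}\big)+D\big(\sqrt{R-y}\big).
\end{align}

\noindent\textbf{Lemma 1.} \emph{For distinct $y,z\in I$ we have $H(F(y),F(z))<\alpha H(y,z)$.}

\smallskip
\noindent\emph{Proof.} Comparing powers of $y$ gives the identity
\begin{align}
\alpha^2\big[R^2-F(y)^2\big]-4y^2(R^2-y^2)=(4-\alpha^2)\big(y^2-\alpha^2/4\big)^2\ge0 .
\end{align}
Hence $F$ is $\alpha$-Lipschitz in the angle $\arccos(y/R)$, which for $\mu=4$ is the coordinate of Ulam and von Neumann~\cite{ulam}. If the angles of $y$ and $z$ differ by $4\chi\in(0,\pi]$, then $H(y,z)=\sqrt{8R}\sin\chi$. Since $1<\alpha\le2$, we have $\alpha\chi\le\pi/2$ and $\sin\alpha\chi<\alpha\sin\chi$. \hfill$\square$

\medskip
The coupling contracts $E$ at the rate predicted by the linear theory, even for profiles of large amplitude. The following statement is proved in Sec.~\ref{ineq}.

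\medskip
\noindent\textbf{Lemma 2.} \emph{Let $0<\epsilon\le1/5$ and $s\in[0,\infty)^L$. The inequality}
\begin{align}
D\big(\sqrt{As}\big)\le\sigma^2D\big(\sqrt s\big)\label{main}
\end{align}
\emph{holds (i) if $L=2$ or $4$, (ii) if $L\ge5$ and $\epsilon\le1/10$, and (iii) if $L\ge5$ and $\max s\le14.5\min s$.}
\medskip

\noindent\emph{Proof of Theorem 1(a).} We apply Lemma 2 to $s=R\pm F(y)$. If $L\ge5$, then $\sigma\ge(5+\sqrt5)/10$, so $\alpha\sigma\le1$ forces $\mu<3.382$. On $I$, the ratio of the largest to the smallest value of $R-y$ is $1+c/(2/\sqrt\mu-1)$. This increases with $\mu$ and is below $14.4$ at $\mu=3.382$. For $R+y$ the ratio is at most $2/(2-c)<3$. Thus case (iii) applies.

The two lemmas give $E(AF(y))\le(\alpha\sigma)^2E(y)$, with strict inequality unless $y$ is uniform. Differences between sites are bounded by a constant times $\sqrt E$, which settles the case $\alpha\sigma<1$. If $\alpha\sigma=1$, then $E$ is constant on the $\omega$-limit set of each orbit. By strictness this set contains only uniform states. \hfill$\square$

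\section{Sharp contraction by diffusive coupling}\label{ineq}

The quantity $D(\sqrt s)$ is a discrete Fisher information. The analogue of Eq.~(\ref{main}) for heat flow on the continuous circle underlies the argument of \'Emery and Yukich~\cite{emery}, which uses the chain rule. A related discrete result is the sharp logarithmic Sobolev inequality on cycles, recently completed by Frank and Ivanisvili~\cite{frank}, in which $L=3$ is also exceptional. Neither result is used below. The constant $\sigma^2$ is optimal, as a small first harmonic added to a constant shows.

By continuity we may assume $s>0$. Put $a=\sqrt s$ and $b=\sqrt{As}$.

\subsection{Two and four sites}

For $L=2$ we have $b_0^2-b_1^2=\sigma(a_0^2-a_1^2)$, and $b_0+b_1\ge a_0+a_1$ by concavity. This proves Eq.~(\ref{main}).

For $L=4$ put $t=2\epsilon=1-\sigma$, so that $\sigma\ge3/5$, and let $v_j=(b_{j-1}+b_{j+1})/b_j$. From $D(b)=\sum(2-v_j)b_j^2$ we get
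\begin{align}
\sigma^2D(a)-D(b)=\sum_j\big[(Av)_j-2t(1+\sigma)\big]a_j^2-2\sigma^2(a_0+a_2)(a_1+a_3).\label{four}
\end{align}
Let $h=(b_1+b_3)/(b_0+b_2)$. After rotating the ring we may take $h\le1$. Since $1/v_0+1/v_2=1/h$, we have $v_0,v_2>h$, and
\[
v_0+v_2=4(h+Z),\qquad v_0v_2=4h(h+Z)
\]
for some $Z\ge0$. Define
\[
\ell=1+\sigma-\frac1h,\qquad B=\sigma h-t\ell,\qquad C=\sigma h-2t\ell,\qquad
\varphi=-\frac{t\sigma\ell Z}{B+\sigma Z}.
\]
Primes denote the same quantities for the odd sites, with $1/h$ in place of $h$. Because $t(1+\sigma)^2<2\sigma$, both $C$ and $C'$ are at least $2\sqrt{2\sigma t}-2t(1+\sigma)>0$. Hence $B=(C+\sigma h)/2$ and $B'$ are positive too.

For $j=0,2$ the coefficient of $a_j^2$ in Eq.~(\ref{four}) is $w_j+2tZ'$, where $w_j=\sigma v_j-2t\ell>C$. Moreover,
\[
\frac{w_0w_2}{w_0+w_2}=\frac{B^2+\sigma CZ}{B+\sigma Z}=B+\varphi>0 .
\]
By the Cauchy--Schwarz inequality the even sites contribute at least $(B+\varphi+tZ')(a_0+a_2)^2$, and likewise for the odd sites. It therefore suffices to show that
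\[
\Pi:=(B+\varphi+tZ')(B'+\varphi'+tZ)\ge\sigma^4 .
\]
With $\chi=(1-h)^2/h$ and $z=1-1/h$, direct expansion gives
\begin{align}
BB'&=\sigma^4+t\chi(\sigma\chi+3\sigma-1),\label{bb}\\
U&:=(B+\varphi)(B'+tZ)-BB'=\frac{tZ(m+\sigma CZ)}{B+\sigma Z},\\
m&:=B^2-\sigma\ell B'=\sigma^2z\big[(2\sigma-t)h-2t\big]+z^2\big[\sigma^2h^2-3\sigma th+\sigma^2+t^2\big].
\end{align}
The last bracket is positive for all $h$, since $5t^2<4\sigma^2$. As $2\sigma-3t=5\sigma-3\ge0$, it follows that $m'\ge0$, hence $U'\ge0$, and that $m\ge-\sigma^2(5\sigma-3)(1-h)$.

If $\ell\le0$, then $\varphi\ge0$ and $\Pi\ge BB'+U'\ge\sigma^4$.

If $\ell>0$, then $h>1/2$. Also $\varphi\varphi'\ge0$ because $\ell'>0$, so
\[
\Pi=BB'+U+U'+\varphi\varphi'+t^2ZZ'\ge BB'+U .
\]
From $\ell\le\sigma h$ we get $B\ge\sigma^2h$ and $C\ge\sigma(2\sigma-1)h$. Minimizing the numerator of $U$ over $Z$ now yields
\[
U\ge-\frac{t\sigma^4(5\sigma-3)^2(1-h)^2}{4\sigma BC}
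\ge-\frac{t\chi(5\sigma-3)^2}{2(2\sigma-1)}\ge-t\chi(3\sigma-1).
\]
The last step is equivalent to $(1-\sigma)(13\sigma-7)\ge0$. Together with Eq.~(\ref{bb}) this gives $\Pi\ge\sigma^4$.

\subsection{Five or more sites}

Now $\Lambda\le(5-\sqrt5)/2$. We bound $\sigma^2D(a)-D(b)$ from below by a quadratic form with constant coefficients, which can then be tested mode by mode. The constants are
\[
\theta=\frac{\sigma}{3-\Lambda},\qquad \nu=\frac{1-\theta}{\sigma},\qquad
\zeta=1-\nu=\frac1{3-\Lambda}-\frac{\epsilon\Lambda}{\sigma}.
\]
We have $1/3\le\theta<1$ and $\zeta<1/(3-\Lambda)<1$. Also $\zeta\ge1/(3-\Lambda)-\Lambda/(5-\Lambda)$. This bound decreases on our range of $\Lambda$, so $\zeta\ge\sqrt5-2$.

\emph{Step 1: an exact expression.} Put
\[
g_j=a_{j+1}-a_j,\qquad M_j=a_{j+1}+a_j,\qquad r_j=\frac{b_{j+1}-b_j}{b_{j+1}+b_j},\qquad
N_j=\sum_iA_{ji}(g_i-r_jM_i)^2 .
\]
Since $g_i-r_jM_i=(1-r_j)a_{i+1}-(1+r_j)a_i$ and $(1-r_j)b_{j+1}=(1+r_j)b_j$, we have
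\[
N_j=2(1-r_j^2)\Big(b_jb_{j+1}-\sum_iA_{ji}a_ia_{i+1}\Big).
\]
Using $\sum a_j^2=\sum b_j^2$, we obtain
\begin{align}
D(a)-D(b)=\sum_jN_j+\sum_j\frac{r_j^2N_j}{1-r_j^2}.\label{exact}
\end{align}

\emph{Step 2: expansion of $N_j$.} Define
\begin{gather*}
u_j=r_jM_j,\qquad p_j=r_j(g_{j-1}+g_j),\qquad q_j=r_j(g_j+g_{j+1}),\qquad X_j=q_j-p_j,\\
\eta=u-\sigma g,\qquad \omega=(\Delta+\Lambda)g,\qquad
T_j=g_{j-1}+g_j+g_{j+1}=(3-\Lambda)g_j+\omega_j .
\end{gather*}
The three numbers squared in $N_j$ are
\begin{align}
g_{j-1}-u_j+p_j,\qquad g_j-u_j,\qquad g_{j+1}-u_j-q_j .\label{three}
\end{align}
Note that $q_jg_{j+1}-p_jg_{j-1}=X_jT_j$ and $Ag=\sigma g+\epsilon\omega$. Expanding the squares, and omitting the index $j$, we find
\begin{align}
\sum N=(1-\sigma^2)D(a)+\sum\big[\eta^2-2\epsilon\omega\eta-2\sigma\epsilon g\omega\big]
+\epsilon\sum\big[p^2+q^2-2X(T-u)\big].\label{expand}
\end{align}

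\emph{Step 3: summation by parts.} Because $M_j-M_{j-1}=g_{j-1}+g_j$, we have $p_jq_{j-1}=q_{j-1}u_j-p_ju_{j-1}$. Insert $u=\sigma g+\eta$, sum over $j$, and put $e_j=q_{j-1}-p_j$. The result is
\[
\sum p_jq_{j-1}=\sum X(\sigma T-\eta)+\sum e_j(\eta_j+\eta_{j-1}).
\]
Since $2p_jq_{j-1}=p_j^2+q_{j-1}^2-e_j^2$, it follows that
\begin{align}
\sum\big[p^2+q^2-2X(\sigma T-\eta)\big]=\sum\big[e_j^2+2e_j(\eta_j+\eta_{j-1})\big]\ge-\sum(\eta_j+\eta_{j-1})^2 .\label{parts}
\end{align}
By the choice of $\nu$, the last summand in Eq.~(\ref{expand}) equals $\nu$ times the summand on the left of Eq.~(\ref{parts}), plus the remainder
\[
\zeta(p^2+q^2)-2X\xi,\qquad \xi=\theta\omega-\zeta\eta .
\]

\emph{Step 4: elimination of $p$ and $q$.} Let $Y=p+q$. The first and third numbers in Eq.~(\ref{three}) show that $r^2N\ge\frac\epsilon2(X-rY)^2$. Put $w_j=r_j^2+\zeta(1-r_j^2)\le1$, and let $\kappa\le1$ be any common upper bound for the numbers $2w_j/(1+w_j)$. The Cauchy--Schwarz inequality gives $\zeta Y^2+(X-rY)^2/(1-r^2)\ge\zeta X^2/w$. Hence
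\begin{align}
\zeta(p^2+q^2)-2X\xi+\frac{r^2N}{\epsilon(1-r^2)}\ge\frac\zeta\kappa X^2-2X\xi\ge-\frac\kappa\zeta\xi^2 .
\end{align}
Combining this with Eqs.~(\ref{exact}), (\ref{expand}) and (\ref{parts}), we arrive at
\begin{align}
\sigma^2D(a)-D(b)\ge\sum_j\Big[\eta_j^2-2\epsilon\omega_j\eta_j-2\sigma\epsilon g_j\omega_j
-\epsilon\nu(\eta_j+\eta_{j-1})^2-\frac{\epsilon\kappa}{\zeta}(\theta\omega_j-\zeta\eta_j)^2\Big].
\end{align}

\emph{Step 5: Fourier modes.} We have $\hat\omega_k=(\Lambda-\Lambda_k)\hat g_k$ and $\hat g_0=0$. Set
\[
P=1-\epsilon\nu(4-\Lambda_k)-\epsilon\kappa\zeta,\qquad Q=1-\kappa\theta .
\]
For $k=0,\pm1$ we have $\hat\omega_k=0$, and the mode contributes $P|\hat\eta_k|^2\ge0$, since $P\ge1-4\epsilon$. Every other mode contributes
\[
P|\hat\eta_k|^2-2\epsilon Q\,\mathrm{Re}\big(\hat\eta_k\overline{\hat\omega_k}\big)+\epsilon W|\hat\omega_k|^2,
\qquad W=\frac{2\sigma}{\Lambda_k-\Lambda}-\frac{\kappa\theta^2}{\zeta}.
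\]
This is nonnegative if $PW\ge\epsilon Q^2$.

As a function of $\Lambda_k-\Lambda$, the factor $P$ is affine with positive coefficients, so $PW$ is decreasing. It thus suffices to test $\Lambda_k=4$ when $L\ge6$, where $\Lambda\le1$, and $\Lambda_k=(5+\sqrt5)/2$ when $L=5$. In both cases
\[
P\ge1-0.8\epsilon,\qquad W\ge\theta\big(\beta-\kappa\theta/\zeta\big),
\]
with $\beta=4/3$ for $L\ge6$ and $\beta=1.447<1+1/\sqrt5$ for $L=5$.

Suppose first that $\epsilon\le1/10$, and take $\kappa=1$. Then
\[
\frac\theta\zeta=1+\frac{\epsilon\Lambda(2-\Lambda+\epsilon\Lambda)}{1-\epsilon\Lambda(4-\Lambda)}\le1+\frac{0.112}{0.638}<1.18 .
\]
Therefore $PW\ge0.92\cdot\frac13\cdot(\frac43-1.18)>0.047$, while $\epsilon Q^2\le0.1\cdot\frac49<0.045$. This proves case (ii).

Suppose next that $1/10<\epsilon\le1/5$, with $s$ scaled so that $1\le s\le14.5$. Then
\begin{align*}
b_{j+1}^2-5.6\,b_j^2&=\epsilon s_{j+2}+(1-7.6\epsilon)s_{j+1}-(5.6-12.2\epsilon)s_j-5.6\epsilon s_{j-1}\\
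&\le\max\{8.9-89.1\epsilon,\ 13.5\epsilon-4.6\}<0 .
\end{align*}
The same holds with the two sites exchanged, so $r_j^2<1/6$. We may thus take $\kappa=2(1+5\zeta)/(7+5\zeta)$. From $\zeta\ge\sqrt5-2$ we get $\kappa\ge0.53$ and $\kappa/\zeta\le2.26$. Also $\theta\le0.45$ for $L\ge6$, and $\theta\le0.533$ for $L=5$. On these ranges
\[
PW-\epsilon Q^2\ge0.84\,\theta(\beta-2.26\,\theta)-0.2\,(1-0.53\,\theta)^2 .
\]
The right side is concave in $\theta$ and increasing in $\beta$. At $(\beta,\theta)=(4/3,1/3)$, $(4/3,0.45)$ and $(1.447,0.533)$ it exceeds $0.026$, $0.003$ and $0.005$, respectively. This proves case (iii) and completes Lemma 2. \hfill$\square$

\section{Emergence of standing wave patterns beyond the size limit}\label{waves}

We now prove Theorem 1(b). Let $J$ be the reflection $(Jy)^j=y^{1-j}$, which commutes with $A$. We seek a nonuniform solution of
\begin{align}
AF(y)=Jy .\label{sw}
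\end{align}
We use the finite-dimensional case of a theorem of Amann and Zehnder~\cite{amann}. Let $S\in C^2(\mathbb R^L)$, and let $\nabla S(y)-Gy$ be bounded, where $G$ is symmetric and invertible with $m$ negative eigenvalues. If $S$ has a critical point at which the Hessian has fewer than $m$ nonpositive eigenvalues, then $S$ has another critical point.

For small $\delta>0$ choose a nondecreasing $C^1$ function $\chi_\delta$ with $\chi_\delta(z)\ge\max\{z,-\mu/2+\delta\}$ everywhere and $\chi_\delta(z)=z$ for $z\ge-\mu/2+2\delta$. The truncated map $F_\delta=\chi_\delta\circ F$ takes values in $(-\mu/2,c]$. Put
\[
G=JA^{-1},\qquad S(y)=\tfrac12\,y\cdot Gy-\sum_j\int_0^{y^j}F_\delta(z)\,dz .
\]
The critical points of $S$ are the solutions of $AF_\delta(y)=Jy$. One of them is the uniform state $\alpha/2$, where the Hessian is $G+\alpha$. The vector $\sin[2\pi(j-\frac12)/L]$ is an eigenvector of $G$ with eigenvalue $-1/\sigma$, which lies in $(-\alpha,0)$ when $\alpha\sigma>1$. So the theorem applies and gives a second critical point $y_\delta$.

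Since $A$ is an averaging operator, $y_\delta\in(-\mu/2,c]^L$. Some component of $y_\delta$ is at least $\alpha/2$, because $\sum_jy_\delta^j=\sum_jF_\delta(y_\delta^j)$ and $F_\delta(z)>z$ on $(-\mu/2,\alpha/2)$.

The only uniform solutions of Eq.~(\ref{sw}) are $\alpha/2$ and $-\mu/2$. If $F_\delta(y_\delta)=F(y_\delta)$ for some $\delta$, then $y_\delta$ is a solution different from both. Otherwise let $\delta\to0$ along a sequence for which $y_\delta$ converges. The limit solves Eq.~(\ref{sw}). It has a component at which $F=-\mu/2$ and a component that is at least $\alpha/2$, so it is again nonuniform.

The lattice map exchanges this solution $y$ with $Jy$, and it remains to exclude $Jy=y$. In that case $z=y-\alpha/2$ would satisfy $(A^{-1}z)^j=-(y^j+\alpha/2)z^j$, and hence
\[
z\cdot(A^{-1}-1)z+\sum_j(y^j+\mu/2)(z^j)^2=0 .
\]
Both terms are nonnegative, and the first vanishes only for uniform $z$. This contradiction shows that the period is exactly two. \hfill$\square$

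\section{Size limits in other lattices}\label{ext}

\subsection{Wider coupling and higher dimensions}

With nearest-neighbour coupling, $L_*$ is small when the map is chaotic. Wider coupling lets arbitrarily large lattices synchronize, and the criterion remains exact.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $3<\mu\le4$. On a periodic lattice with sides $L_1,\dots,L_d\ge2$, none equal to $3$, replace $A$ by $K_1\otimes\dots\otimes K_d$. Let each $K_i$ be either $(1+\epsilon\Delta)^p$ with $0<\epsilon\le1/10$ and $p$ a positive integer, or $e^{\tau\Delta}$ with $\tau>0$. Let $\sigma_i$ be the second largest eigenvalue of $K_i$. If $(\mu-2)\max_i\sigma_i\le1$, every orbit synchronizes. Otherwise there is a standing wave along one axis.}

\smallskip
\noindent\emph{Proof.} Iterating Lemma 2 gives Eq.~(\ref{main}) for $(1+\epsilon\Delta)^p$ with constant $\sigma_i^2$. Setting $\epsilon=\tau/p$ and letting $p\to\infty$ gives it for $e^{\tau\Delta}$.

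Let $D_i$ be the part of the Dirichlet sum along axis $i$. The function $(\sqrt s-\sqrt{s'})^2$ is jointly convex, so averaging along the other axes does not increase $D_i(\sqrt s)$. Thus the coupling multiplies $E$ by at most $\max_i\sigma_i^2$, and the argument of Sec.~\ref{sync} applies.

If $\alpha\sigma_i>1$, we apply Sec.~\ref{waves} with $K_i$ in place of $A$ to states that depend only on coordinate $i$. \hfill$\square$

\medskip
For the coupling $e^{\tau\Delta}$ the limiting side length grows as $2\pi\sqrt{\tau/\ln(\mu-2)}$. At $\mu=4$ we have $\lambda^0=\ln2=\ln(\mu-2)$, so $L_*=L_c$. For fully developed chaos on the lattices of Theorems 1(a) and 2, linear stability of the synchronized state therefore already forces every orbit to synchronize.

\subsection{The ring of three sites}

For $L=3$, with $\mu$ and $\epsilon$ as in Theorem 1, every orbit synchronizes if
\begin{align}
\alpha\sigma\le\sqrt{1-\epsilon/3}.\label{l3}
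\end{align}
To see this, note that $As=\sigma s+(1-\sigma)\bar s$, where $\sigma=1-3\epsilon$ and $\bar s$ is the mean. This map preserves the order of the sites. Let $i$ and $j$ carry the largest and the smallest value of $s=a^2$. Then $\bar s\ge(a_i^2+2a_j^2)/3\ge\frac29(a_i+a_j)^2$, and Minkowski's inequality gives
\[
(b_i+b_j)^2\ge\sigma(a_i+a_j)^2+4(1-\sigma)\bar s\ge(1-\epsilon/3)(a_i+a_j)^2 .
\]
Hence $b_i-b_j\le\sigma(a_i-a_j)/\sqrt{1-\epsilon/3}$. The argument of Sec.~\ref{sync} now applies to $\max_{i,j}H(y^i,y^j)$.

Condition (\ref{l3}) follows from $\alpha(1-2\epsilon)\le1$, that is, from $L_*\ge4$. It can fail with $\alpha\sigma\le1$ only in the strip $0.966<\alpha\sigma\le1$.

Within this strip the conclusion of Theorem 1(a) can be false. Take $\mu=4$ and $\epsilon=1/6$, so that $\alpha\sigma=1$. The states $y=(m+2d/3,\,m-d/3,\,m-d/3)$ evolve by
\[
m_{n+1}=2-m_n^2-\tfrac29d_n^2,\qquad d_{n+1}=-(m_n+d_n/6)\,d_n ,
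\]
with $|m_n+d_n/6|\le2$. For a large integer $N$ put $\delta=2^{-N}$ and start from
\[
m_0=\delta\rho\cos\psi,\qquad d_0=\tfrac3{\sqrt2}\,\delta\rho\sin\psi,\qquad
3\le\rho\le3.3,\quad0.3\le\psi\le1 .
\]
Then $m_1=2\cos\vartheta$ with $\vartheta\sim\delta\rho$, and $d_n=O(2^n\delta^2)$ for $1\le n\le N$. Since $|F'|\le4$, it follows that
\[
m_n=-2\cos(2^{n-1}\vartheta)+O(N\delta^2)\qquad(2\le n\le N).
\]
In particular $|m_n|>1$ for $1\le n<N$. Using $\prod_{n=1}^{N-1}2\cos(2^{n-1}\vartheta)=\sin(2^{N-1}\vartheta)/\sin\vartheta$, we obtain
\[
m_N-m_0\to-2\cos\frac\rho2,\qquad
\frac{d_N}{d_0}\to\Big(\cos\psi+\frac{\sin\psi}{\sqrt8}\Big)\sin\frac\rho2
\]
as $N\to\infty$, uniformly in $\rho$ and $\psi$.

The first limit has opposite signs at $\rho=3$ and $\rho=3.3$. The second exceeds $1.05$ at $\psi=0.3$ and is below $0.84$ at $\psi=1$. For large $N$, the Poincar\'e--Miranda theorem therefore gives a point with $m_N=m_0$ and $d_N=d_0\ne0$. For fixed $N$ the strict boundary inequalities persist when $\epsilon$ is slightly increased. Hence there are desynchronized periodic orbits with $\alpha\sigma<1$.

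\section{Summary and Conclusion}

For logistic rings with $3<\mu\le4$, $\epsilon\le1/5$ and $L\ne3$, three properties are equivalent: every orbit synchronizes, there is no standing wave, and $L\le L_*$ with $L_*$ given by Eq.~(\ref{lstar}). In these rings the coexistence reported in Ref.~\cite{pml} can occur only for $L_*<L\le L_c$, and standing waves exist throughout that window. The same criterion holds for the wider couplings of Theorem 2 in any dimension, while the three-site ring is a true exception.

We have not shown that the waves of Sec.~\ref{waves} are stable, and the first size at which one of them attracts may exceed $L_*+1$. That size, and the exact limit for single-step coupling with $\epsilon>1/5$, are not determined here.

\end{document}
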